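\documentclass[a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\title{Koszul objects and algebras of maximal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\gldim}{\operatorname{gl.dim}}
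\newcommand{\repdim}{\operatorname{rep.dim}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\loewy}{\operatorname{ll}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\stmod}{\operatorname{\underline{\mathsf{mod}}}}
\newcommand{\kos}[2]{{#1/\!\!/#2}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\sfD}{\mathsf D}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcV}{\mathcal V}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bsr}{\boldsymbol r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ges}{{\scriptscriptstyle\geqslant}}

\begin{document}

\begin{abstract}
Under a noetherian hypothesis, the cohomology of the powers of the inverse Serre functor of a connected algebra of global dimension $n$ has Krull dimension at most $n+1$. We prove that equality holds precisely when the algebra is $n$-representation infinite. As a consequence, a connected self-injective algebra that is generated in degree one and has finitely generated cohomology is Koszul if and only if its Loewy length exceeds its complexity by exactly one.
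\end{abstract}

\maketitle

\section{Introduction}

Koszul objects convert the Krull dimension of a cohomology ring into a lower bound for the dimension of a triangulated category. This is the theorem of Bergh, Iyengar, Krause, and Oppermann \cite{BIKO}. Let $A$ be a non-semisimple self-injective algebra with radical $\fr$. Suppose it has \emph{finitely generated cohomology}, meaning that $\Ext^*_A(A/\fr,A/\fr)$ is a noetherian module over the Hochschild cohomology of $A$. Together with results of Auslander \cite{Au} and Rouquier \cite{Rq:ext}, their theorem gives
\begin{equation}
\label{eq:chain}
\loewy(A)\ \geq\ \repdim A\ \geq\ \dim\stmod A+2\ \geq\ \cx A+1\,.
\end{equation}
Here $\loewy(A)$ is the Loewy length of $A$ and $\cx A$ is the complexity of $A/\fr$. For exterior algebras the two ends agree, which determines the invariants in between.

In this paper we ask for which algebras a lower bound obtained from Koszul objects meets the elementary upper bound. The answer turns out to be a class of algebras from higher Auslander--Reiten theory.

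Algebras are finite dimensional over an algebraically closed field $k$, and \emph{connected} means ring-indecomposable. Let $\La$ be an algebra of global dimension at most $n$, with $n\ge1$. Let $\nu$ be the Serre functor of $\sfD^b(\La)$, let $\Si$ be the suspension, and set $F=\Si^n\nu^{-1}$. Following Herschend, Iyama, and Oppermann \cite{HIO}, one calls $\La$ \emph{$n$-representation infinite} if $F^i\La$ is a module for each $i\ge 0$. For $n=1$ the connected ones are the hereditary algebras of infinite representation type. In general, consider the bigraded algebra
\[
\Pi=\bigoplus_{i\ges0}\,\bigoplus_{j\in\bbz}H^{-j}(F^i\La)\,.
\]
Assume that a finitely generated commutative $k$-algebra $R$ acts centrally on $\sfD^b(\La)$, through natural transformations $\id\to F^i\Si^{-j}$, and that $\Pi$ is a finitely generated $R$-module; see Section~\ref{sec:koszul}. Our main result is the following.

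\begin{theorem}
\label{ithm:main}
For $\La$ and $R$ as above, with $\La$ connected, there are inequalities
\[
n\ \geq\ \dim\sfD^b(\La)\ \geq\ \dim_R\Pi-1\,.
\]
The two ends are equal if and only if $\La$ is $n$-representation infinite.
\end{theorem}

The inequalities are a bigraded form of known ones. The new statement is that the value of one Krull dimension forces all the groups $H^{j}(F^i\La)$ with $j\ne0$ and $i\ge0$ to vanish. Krull dimension sees neither components of smaller dimension nor any finite range of degrees, and no assumption is made on the depth of $\Pi$, or that the complexes $F^i\La$ have bounded amplitude. Theorem~\ref{ithm:main} is contained in Corollary~\ref{cor:bound} and Theorem~\ref{thm:main}.

Here are two consequences for self-injective algebras. The first concerns the trivial extension $T(\La)=\La\ltimes\Hom_k(\La,k)$.

\begin{corollary}
\label{icor:trivial}
Let $\La$ be a connected algebra of global dimension at most $n$, with $n\ge1$. If $T(\La)$ has finitely generated cohomology, then $\cx T(\La)\le n+1$. Equality holds if and only if $\La$ is $n$-representation infinite.
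\end{corollary}

The opposite extreme was settled by Chan, Darp\"o, Iyama, and Marczinzik \cite{CDIM}: complexity at most one corresponds to the twisted fractionally Calabi--Yau property. The second consequence describes when \eqref{eq:chain} collapses.

\begin{corollary}
\label{icor:koszul}
Let $A=\bigoplus_{i\ges0}A_i$ be a connected, non-semisimple, self-injective graded algebra, with $A_0$ semisimple and generated by $A_0$ and $A_1$. If $A$ has finitely generated cohomology, then
\[
\loewy(A)=\cx A+1\quad\text{if and only if}\quad\text{$A$ is Koszul.}
\]
\end{corollary}

The proof uses the grading. We have not been able to decide whether the same equality for an ungraded algebra forces the associated graded algebra to be Koszul; see Example~\ref{ex:ungraded}.

The closest earlier results are geometric. Bondal and Polishchuk \cite{BP} and Positselski \cite{Po} proved rigidity theorems for exceptional collections of length $n+1$ on varieties of dimension $n$. Buchweitz and Hille showed that a tilting bundle on such a variety has an $n$-representation infinite endomorphism algebra once that algebra has global dimension $n$; see \cite{HIMO}. On a variety $F$ is the tensor product with a line bundle, so bounded amplitude is automatic. The equality case of the depth theorem of F\'elix, Halperin, Lemaire, and Thomas \cite{FHLT} is a topological analogue, with depth in place of Krull dimension. The relation between $n$-representation infinite algebras and Koszul duality is due to Minamoto and Mori \cite{MM} and to Haugland and Sand\o y \cite{HS}.

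The proof has two main steps. Call an element of $R$ \emph{pure} if it acts without a cohomological shift. First, an object on which the pure elements are nilpotent can be built in one step fewer than a general object; see Proposition~\ref{prop:drift}. Compared with the Ghost Lemma, this shows that the pure elements have no common zero on a component of dimension $n+1$. Second, a connectedness argument shows that they have no common zero on the smaller components either; see Proposition~\ref{prop:pure}.

\section{Koszul objects}
\label{sec:koszul}

In this section $\La$ is an algebra of finite global dimension, $\sfD=\sfD^b(\La)$ is the bounded derived category of finitely generated right $\La$-modules, and $\Theta$ is a $k$-linear exact autoequivalence of $\sfD$. We need a version of the construction in \cite[\S3]{BIKO} that respects two gradings and produces objects supported at a prescribed point.

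\subsection*{Central actions}
For objects $X,Y$ in $\sfD$ set
\[
\mcH(X,Y)=\bigoplus_{i,j\in\bbz}\Hom_\sfD(X,\Theta^i\Si^{-j}Y)\,.
\]
We call $i$ the \emph{degree} and $j$ the \emph{defect}, and write $\mcH^{\ges0}(X,Y)$ for the part of non-negative degree. The part of any fixed degree is finite dimensional. Composition makes the $\mcH(X,Y)$ the morphism spaces of a bigraded category.

Let $R$ be a commutative bigraded $k$-algebra generated by finitely many elements of positive degree, and let $\fm$ be the ideal they generate. Elements and ideals are understood to be homogeneous for both gradings. A \emph{central action} of $R$ consists of homomorphisms of bigraded algebras $R\to\mcH(X,X)$, one for each $X$, making composition $R$-bilinear. We fix such an action and assume that
\[
\Pi=\mcH^{\ges0}(\La,\La)\quad\text{is a finitely generated $R$-module.}
\]
Since $\La$ generates $\sfD$, each $\mcH^{\ges0}(X,Y)$ is then finitely generated. Every element of $\mcH(X,Y)$ is moved into this submodule by a power of $\fm$. Hence $\mcH(X,Y)_\fp$ is a finitely generated $R_\fp$-module for each prime $\fp\ne\fm$. We say that an element of $\mcH(X,Y)$ is \emph{non-zero at $\fp$} if its image in $\mcH(X,Y)_\fp$ is non-zero.

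\subsection*{Supports}
Given an ideal $I$, let $\mcV(I)$ be the set of homogeneous primes that contain $I$ and are different from $\fm$. Let $\ann X$ be the annihilator of $\id_X$; it annihilates $\mcH(X,-)$ and $\mcH(-,X)$. Set
\[
\supp X=\mcV(\ann X)\qquad\text{and}\qquad\dim X=\dim R/\ann X\,.
\]
For an exact triangle $X\to Y\to Z\to\Si X$ one has $(\ann X)(\ann Z)\subseteq\ann Y$, so that $\supp Y\subseteq\supp X\cup\supp Z$. In particular, all supports lie in $\supp\La$, and
\[
\dim X\le\dim\La=\dim_R\Pi\,.
\]

\begin{remark}
\label{rem:chains}
Primes minimal over a homogeneous ideal are homogeneous. By the principal ideal theorem, a maximal element $\fp$ of $\mcV(I)$ therefore satisfies $\dim R/\fp=1$. For the same reason, each homogeneous prime $\fq\subseteq\fp$ is joined to $\fp$ by a chain of homogeneous primes of length $\dim R/\fq-1$.
\end{remark}

For $r\in\fm$, of degree $i$ and defect $j$, define $\kos Xr$ by an exact triangle
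\[
\kos Xr\longrightarrow X\xrightarrow{\ r\ }\Theta^i\Si^{-j}X\longrightarrow\Si(\kos Xr)\,.
\]
This differs from the convention in \cite{BIKO} by a suspension. For each $Y$ there is an exact sequence of $R$-modules, in which we suppress shifts of gradings:
\begin{equation}
\label{eq:les}
0\longrightarrow\mcH(X,Y)/r\mcH(X,Y)\longrightarrow\mcH(\kos Xr,Y)\longrightarrow(0:r)_{\mcH(X,Y)}\longrightarrow0\,.
\end{equation}
The first map is restriction along $\kos Xr\to X$. In particular $r^2$ annihilates $\kos Xr$. Iterating over a sequence $\bsr=r_1,\dots,r_c$ gives a morphism $\kos X\bsr\to X$, and
\[
\supp(\kos X\bsr)\subseteq\supp X\cap\mcV(\bsr)\,.
\]

The last part of the next lemma is a form of Carlson's connectedness theorem \cite{Ca}.

\begin{lemma}
\label{lem:support}
Let $X$ and $Y$ be objects in $\sfD$.
\begin{enumerate}[\quad\rm(1)]
\item If $\supp X=\emptyset$, then $X=0$.
\item If $\supp X\cap\supp Y=\emptyset$, then $\mcH(X,Y)=0$.
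\item Let $\fa,\fb\subseteq\fm$ be ideals with $\mcV(\fa)\cap\mcV(\fb)=\emptyset$. If $\supp X\subseteq\mcV(\fa)\cup\mcV(\fb)$, then $X\cong X'\oplus X''$ with $\supp X'\subseteq\mcV(\fa)$ and $\supp X''\subseteq\mcV(\fb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A power of $\fm$ annihilates $X$, so $\mcH^{\ges0}(\La,X)$ is finite dimensional. Thus $\Theta^iX$ is acyclic for $i\gg0$.

(2) We may assume $Y\neq0$. Let $\bsr$ generate $\ann Y$. Repeated use of \eqref{eq:les} embeds $\mcH(X,Y)$ in $\mcH(\kos X\bsr,Y)$, and $\kos X\bsr=0$ by (1).

(3) By (2), the objects admitting such a decomposition form a thick subcategory. Fix finite sets of generators of $\fa$ and $\fb$, and induct on the number of them that are not nilpotent on $X$. There is nothing to prove unless there are such generators $x\in\fa$ and $y\in\fb$. By hypothesis $(xy)^N$ annihilates $X$ for some $N$, so $X$ is a direct summand of $\kos X{(xy)^N}$. By the octahedral axiom, the latter is an extension of $\kos X{x^N}$ and $\kos X{y^N}$, up to powers of $\Theta$ and $\Si$. The induction hypothesis applies to both.
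\end{proof}

\begin{lemma}
\label{lem:krull}
Let $\fp\ne\fm$ be a prime and $r\in\fp$. If $g\in\mcH(X,Y)$ is non-zero at $\fp$, then so is its restriction to $\kos X{r^N}$, for all $N\gg0$.
\end{lemma}

\begin{proof}
Krull's intersection theorem gives $g\notin r^N\mcH(X,Y)_\fp$ for $N\gg0$. Now use \eqref{eq:les}.
\end{proof}

\subsection*{Ghosts}
Given an object $G$, let $\thick^1(G)$ consist of the direct summands of finite direct sums of objects $\Theta^i\Si^jG$. Let $\thick^c(G)$ consist of the direct summands of objects built by extensions from $c$ objects in $\thick^1(G)$, with $\thick^0(G)=0$. Allowing powers of $\Theta$ makes these subcategories at least as large as those defining $\dim\sfD$ in \cite{Rq:dim}.

We use the Ghost Lemma for the cohomological functors $\mcH(-,Y)_\fp$; see \cite[Lemma~4.11]{Rq:dim} and \cite[Lemma~3.2]{BIKO}. It states that if $\theta_1,\dots,\theta_c$ are composable and $\mcH(G,\theta_t)_\fp=0$ for each $t$, then $\mcH(W,\theta_1\cdots\theta_c)_\fp=0$ for all $W\in\thick^c(G)$. For a related use of Krull's intersection theorem in bounding dimensions, see Olander \cite{Ol}.

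\begin{proposition}
\label{prop:level}
Let $\fp_0\subsetneq\dots\subsetneq\fp_c=\fp$ be a chain in $\supp\La$. For each object $G$ there is an object $W$ with
\[
\supp W\subseteq\mcV(\fp)\qquad\text{and}\qquad W\notin\thick^c(G)\,.
\]
\end{proposition}

\begin{proof}
Set $Y_0=\La$ and $g_0=\id_\La$. We construct objects $Y_t$ and elements $\theta_t\in\mcH(Y_t,Y_{t-1})$ such that $\mcH(G,\theta_t)_\fp=0$ and $g_t=\theta_1\cdots\theta_t$ is non-zero at $\fp_t$.

Suppose $g_{t-1}$ has been found, and pick $r\in\fp_t\smallsetminus\fp_{t-1}$. As $\mcH(G,Y_{t-1})_\fp$ is noetherian, some power $r^e$ annihilates all of its $r$-power torsion. The element $r^eg_{t-1}$ is non-zero at $\fp_{t-1}$, and hence at $\fp_t$. By Lemma~\ref{lem:krull}, for some $N$ it remains non-zero at $\fp_t$ on composing with
\[
\iota\colon Y_t=\kos{Y_{t-1}}{r^N}\longrightarrow Y_{t-1}\,.
\]
Set $\theta_t=r^e\iota$. The image of $\mcH(G,\iota)$ is annihilated by $r^N$, so $\mcH(G,\theta_t)_\fp=0$.

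Finally, apply Lemma~\ref{lem:krull} in turn to a set of generators of $\fp$. This gives a morphism $w\colon W\to Y_c$ with $\supp W\subseteq\mcV(\fp)$ and $g_cw$ non-zero at $\fp$. The Ghost Lemma shows that $W\notin\thick^c(G)$.
\end{proof}

\begin{corollary}
\label{cor:bound}
There are inequalities $\gldim\La\geq\dim\sfD\geq\dim_R\Pi-1$.
\end{corollary}

\begin{proof}
The first one is well-known; see \cite{KK}. The second follows from Proposition~\ref{prop:level} and Remark~\ref{rem:chains}.
\end{proof}

\section{Pure operators}
\label{sec:pure}

We keep the hypotheses of Section~\ref{sec:koszul}. In addition, fix $n\ge1$ with $\gldim\La\le n$, set $F=\Si^n\nu^{-1}$, and assume that
\[
\Theta\La\cong F^a\La\qquad\text{for some $a\ge1$.}
\]
The case $\Theta=F$ is the one in the introduction. The extra freedom is needed for the applications.

\subsection*{The Serre functor}
Write $(-)^\vee$ for the $k$-dual, so that $\Hom_\sfD(X,Y)^\vee\cong\Hom_\sfD(Y,\nu X)$. The subcategories $\sfD^{\le t}$ and $\sfD^{\ge t}$ refer to the standard t-structure. Since $\gldim\La\le n$, the functor $F$ preserves $\sfD^{\le0}$ and $F^{-1}$ preserves $\sfD^{\ge0}$. As $F^{-1}\La=\Si^{-n}\La^\vee$, it follows that
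\begin{equation}
\label{eq:aisles}
F^m\La\in\sfD^{\le0}\quad\text{for $m\ge0$}\qquad\text{and}\qquad F^m\La\in\sfD^{\ge n}\quad\text{for $m<0$}\,.
\end{equation}
Autoequivalences commute with the Serre functor, so $\Theta^iF^m\La\cong F^{ai+m}\La$. Therefore
\begin{equation}
\label{eq:gap}
\Hom_\sfD(\Theta^i\La,\Si^t\La)=0\qquad\text{for $i>0$ and $t<n$}\,.
\end{equation}

By \eqref{eq:aisles}, a generator of $R$ of negative defect annihilates $\La$, and so is nilpotent on every object. Discarding such generators affects neither the finite generation of $\Pi$ nor the dimension of any object. We thus assume that all defects in $R$ are non-negative.

An element of $\fm$ is \emph{pure} if its defect is zero. Let $Q\subseteq R$ be the subalgebra of defect zero, and let $\fa$ be the ideal of $R$ generated by the pure elements. Two observations will be used repeatedly.

\begin{remark}
\label{rem:pure}
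(1) Let $M$ be a finitely generated bigraded $R$-module. For each $c$, the part of $M$ of defect at most $c$ is finitely generated over $Q$. If a power of $\fa$ annihilates $M$, then that part is finite dimensional.

(2) Let $I\subseteq\fm$ be an ideal with $\mcV(I)\cap\mcV(\fa)=\emptyset$. Then $R/I$ is a finitely generated $Q$-module. Hence for each $c\ge\dim R/I$ there is a sequence $\bsr$ of $c$ pure elements with $\mcV(I)\cap\mcV(\bsr)=\emptyset$. Their degrees can be taken as large as one likes.
\end{remark}

\begin{lemma}
\label{lem:cells}
Let $\bsr$ be a sequence of $c$ pure elements, each of degree at least $N\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item The cone of $\kos X\bsr\to X$ is built by extensions from objects $\Theta^i\Si^{-t}X$ with $i\ge N$ and $0\le t<c$.
\item There is a morphism $X\to X'$ with $\supp X'\subseteq\supp X\cap\mcV(\bsr)$ whose fiber is built by extensions from objects $\Theta^{-i}\Si^{t}X$ with $i\ge N$ and $0\le t<c$.
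\end{enumerate}
\end{lemma}

\begin{proof}
When $r$ is pure of degree $i$, the cone of $\kos Yr\to Y$ is $\Theta^iY$. Part (1) follows by induction on $c$ and the octahedral axiom. For (2), use instead the cone of $r\colon\Theta^{-i}Y\to Y$ at each step.
\end{proof}

\subsection*{Objects on which the pure operators vanish}
A general object of $\sfD$ is built from $\La$ in $n+1$ steps. The next result saves one step. Its proof adapts Iyama's construction of cluster tilting subcategories for $\tau_n$-finite algebras \cite[Theorem~1.23]{Iy}; here the finiteness is imposed on a single object.

\begin{proposition}
\label{prop:drift}
Set $G=\bigoplus_{u=0}^{a-1}F^u\La$. If $\supp W\subseteq\mcV(\fa)$, then $W\in\thick^n(G)$.
\end{proposition}

\begin{proof}
Let $\mcU$ be the additive closure of the objects $F^m\La$ with $m\in\bbz$; equivalently, of the objects $\Theta^iG$ with $i\in\bbz$. It follows from \eqref{eq:aisles} that
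\begin{equation}
\label{eq:rigid}
\Hom_\sfD(\mcU,\Si^t\mcU)=0\qquad\text{for $0<t<n$}\,.
\end{equation}

A power of $\fa$ annihilates $\mcH^{\ges0}(G,W)$ and $\mcH^{\ges0}(W,G)$. There are isomorphisms
\[
H^t(F^mW)\cong\Hom_\sfD(F^{-m}\La,\Si^tW)\quad\text{and}\quad
H^t(F^{-m}W)^\vee\cong\Hom_\sfD(W,\Si^{n-t}F^{m-1}\La)\,.
\]
For large $m$ these spaces are summands of components of those two modules, of defect $-t$ and $t-n$ respectively, whose degrees grow with $m$. Remark~\ref{rem:pure}(1) thus yields, for each $c$,
\begin{equation}
\label{eq:drift}
F^mW\in\sfD^{\le-c}\quad\text{and}\quad F^{-m}W\in\sfD^{\ge c}\qquad\text{for $m\gg0$}\,.
\end{equation}

Suppose an object $Y$ satisfies $\Hom_\sfD(F^m\La,Y)=0$ for $m\gg0$. The $Q$-module $\bigoplus_{i\in\bbz}\Hom_\sfD(\Theta^{-i}G,Y)$ is then finitely generated, again by Remark~\ref{rem:pure}(1). A set of generators gives a morphism $U\to Y$, with $U\in\mcU$, through which every morphism from $\mcU$ to $Y$ factors; that is to say, a right $\mcU$-approximation. The condition on $Y$ is preserved by extensions. It holds for all suspensions of $W$, by \eqref{eq:drift}, and for the objects in $\Si^{-u}\mcU$ with $u\ge0$, by \eqref{eq:aisles}.

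Starting with $Y_0=W$, one can therefore form exact triangles
\begin{equation}
\label{eq:approx}
Y_{t+1}\longrightarrow U_t\longrightarrow Y_t\longrightarrow\Si Y_{t+1}\qquad\text{for $0\le t\le n-2$}\,,
\end{equation}
where $U_t\to Y_t$ is a right $\mcU$-approximation. It suffices to prove that $Y=Y_{n-1}$ is in $\mcU$. Note that $Y$ is built by extensions from $\Si^{1-n}W$ and objects in $\Si^{-u}\mcU$ with $0\le u\le n-2$.

From \eqref{eq:rigid} and \eqref{eq:approx} one gets, by induction on $t$, that $\Hom_\sfD(\mcU,\Si^uY_t)=0$ for $1\le u\le t$. Let $Z$ be an indecomposable summand of $Y$. Then no $F^mZ$ has cohomology in the degrees $1,\dots,n-1$. Moreover $\Hom_\sfD(\sfD^{\ge n},\Si\sfD^{\le0})=0$, because $\gldim\La\le n$. Hence each $F^mZ$ lies either in $\sfD^{\le0}$ or in $\sfD^{\ge n}$.

If $F^mZ\in\sfD^{\le0}$ for all $m$, apply $F^{-m}$ with $m\gg0$. By \eqref{eq:aisles} and \eqref{eq:drift} one has $F^{-m}Y\in\sfD^{\ge n}$, so $\Hom_\sfD(Z,Y)=0$. If $F^mZ\in\sfD^{\ge n}$ for all $m$, apply $F^m$ with $m\gg0$. One then has $F^mY\in\sfD^{\le n-2}$, so $\Hom_\sfD(Y,Z)=0$. Both conclusions are impossible for a non-zero summand.

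Since $F$ preserves $\sfD^{\le0}$, there is thus an $m$ such that $Z'=F^mZ$ is in $\sfD^{\le0}$ and $F^{-1}Z'$ is in $\sfD^{\ge n}$. The latter means $\nu Z'\in\sfD^{\ge0}$, so Serre duality gives $\Hom_\sfD(Z',\sfD^{\le-1})=0$. The minimal projective resolution of $Z'$ is therefore concentrated in degree zero. Hence $Z$ is in $\mcU$.
\end{proof}

\section{The case of maximal dimension}
\label{sec:main}

The hypotheses and notation are those of Section~\ref{sec:pure}. The algebra $\La$ need not be connected.

\begin{theorem}
\label{thm:main}
For an indecomposable projective $\La$-module $P$, the following conditions are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item $\dim P=n+1$;
\item $\supp P\cap\mcV(\fa)=\emptyset$;
\item the block of $\La$ containing $P$ is $n$-representation infinite.
\end{enumerate}
\end{theorem}

As $\dim_R\Pi$ is the maximum of the numbers $\dim P$, this result and Corollary~\ref{cor:bound} imply Theorem~\ref{ithm:main}. We begin with the components of maximal dimension.

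\begin{lemma}
\label{lem:top}
If $\fq\in\supp\La$ satisfies $\dim R/\fq=n+1$, then $\mcV(\fq)\cap\mcV(\fa)=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise let $\fp$ be a maximal element of $\mcV(\fq+\fa)$. By Remark~\ref{rem:chains} there is a chain of length $n$ from $\fq$ to $\fp$. For $G$ as in Proposition~\ref{prop:drift}, Proposition~\ref{prop:level} gives an object $W\notin\thick^n(G)$ with $\supp W\subseteq\mcV(\fp)\subseteq\mcV(\fa)$. This contradicts Proposition~\ref{prop:drift}.
\end{proof}

The smaller components are handled by an argument in the spirit of Hartshorne's connectedness theorem \cite{Ha}. The vanishing \eqref{eq:gap} takes the place of a hypothesis on depth.

\begin{proposition}
\label{prop:pure}
If $P$ is an indecomposable projective module with $\dim P=n+1$, then $\supp P\cap\mcV(\fa)=\emptyset$.
\end{proposition}

\begin{proof}
Suppose there is a prime $\fp'$ in $\supp P\cap\mcV(\fa)$. Call a minimal prime $\fq$ of $\ann P$ \emph{good} if $\mcV(\fq)\cap\mcV(\fa)=\emptyset$, and \emph{bad} otherwise. Let $\fb$ be the intersection of the good ones. By Lemma~\ref{lem:top}, one has $\dim R/\fb=n+1$, while $\dim R/\fq\le n$ when $\fq$ is bad.

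Let $\fq$ be bad. The domain $R/\fq$ contains a non-zero element of positive defect, for otherwise $\fq+\fa=\fm$. Such an element is transcendental over $Q/(\fq\cap Q)$, as one sees by comparing defects. Hence
\[
\dim Q/(\fq\cap Q)\le n-1\,.
\]
Noether normalization for the quotient of $Q$ by the intersection of these ideals gives pure elements $\bsr=r_1,\dots,r_{n-1}$ with $\mcV(\fq)\cap\mcV(\bsr)\subseteq\mcV(\fa)$ for every bad $\fq$. For $n=1$ the sequence is empty.

Since $\dim R/\fb=n+1$, there is a prime $\fp''$ in $\mcV(\fb)\cap\mcV(\bsr)$. Both $\fp'$ and $\fp''$ lie in $\supp P$ and contain $\bsr$. By Lemma~\ref{lem:krull}, on replacing the $r_t$ one after another by powers, we may assume that the morphism
\[
g\colon X=\kos P\bsr\longrightarrow P
\]
is non-zero at $\fp'$ and at $\fp''$.

The support of $X$ lies in the disjoint union of $\mcV(\fa)$ and $\mcV(\fb)$. Let $X\cong X'\oplus X''$ be the corresponding decomposition from Lemma~\ref{lem:support}(3). As $\mcH(X'',P)_{\fp'}=0$, the restriction of $g$ to $X'$ is non-zero. Likewise, so is its restriction to $X''$. Thus
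\[
\Hom_\sfD(X,P)\cong\Hom_\sfD(X',P)\oplus\Hom_\sfD(X'',P)
\]
is a decomposition into two non-zero modules over $\End_\La(P)$.

On the other hand, by Lemma~\ref{lem:cells}(1) the fiber of $g$ is built from objects $\Theta^i\Si^{-t}P$ with $i>0$ and $1\le t\le n-1$. By \eqref{eq:gap} it admits no non-zero morphism to $P$. Hence $\Hom_\sfD(X,P)$ is generated by $g$ as a module over $\End_\La(P)$. This is a contradiction, because a non-zero cyclic module over a local ring is indecomposable.
\end{proof}

\begin{lemma}
\label{lem:blocks}
Let $P$ and $P'$ be indecomposable projective modules. If $\supp P\cap\mcV(\fa)=\emptyset$ and $\dim P'\le n$, then $\Hom_\La(P,P')=0=\Hom_\La(P',P)$.
\end{lemma}

\begin{proof}
Apply Remark~\ref{rem:pure}(2) to $\ann P+\ann P'$. It gives a sequence $\bsr$ of $n$ pure elements with $\supp P\cap\mcV(\bsr)\cap\supp P'=\emptyset$. Thus $\mcH(\kos P\bsr,P')=0$, by Lemma~\ref{lem:support}(2).

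Any morphism $P\to P'$ therefore factors through the cone of $\kos P\bsr\to P$. That cone is built from objects $\Theta^i\Si^{-t}P$ with $i>0$ and $t<n$, so the morphism is zero by \eqref{eq:gap}. Similarly, Lemma~\ref{lem:cells}(2) shows that any morphism $P'\to P$ factors through an object built from objects $\Theta^{-i}\Si^tP$ with $i>0$ and $t<n$. It too is zero by \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall from Corollary~\ref{cor:bound} that every object has dimension at most $n+1$. Proposition~\ref{prop:pure} gives (i) $\implies$ (ii), and Lemma~\ref{lem:blocks} with $P'=P$ gives (ii) $\implies$ (i). Let $\La'$ be the block containing $P$.

(i) $\implies$ (iii). By Proposition~\ref{prop:pure} and Lemma~\ref{lem:blocks}, every indecomposable projective $\La'$-module satisfies (i) and (ii). Fix $m\ge0$. By Remark~\ref{rem:pure}(2) and Lemma~\ref{lem:support}(1), there is a sequence $\bsr$ of $n+1$ pure elements, of degrees greater than $m$, with $\kos{\La'}\bsr=0$. Lemma~\ref{lem:cells}(1) then shows that $\La'$ is built from objects $\Theta^i\Si^{-t}\La'$ with $i>m$ and $0\le t\le n$.

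The object $F^{-m-1}\Theta^i\La'$ is a summand of $F^{ai-m-1}\La$, so it lies in $\sfD^{\le0}$ by \eqref{eq:aisles}. Consequently $F^{-m-1}\La'$ lies in $\sfD^{\le n}$. Serre duality now gives
\[
H^t(F^m\La')^\vee\cong H^{n-t}(F^{-m-1}\La')=0\qquad\text{for $t<0$}\,.
\]
Together with \eqref{eq:aisles}, this says that $F^m\La'$ is a module.

(iii) $\implies$ (ii). The space $\Hom_\sfD(P,\Theta^i\Si^{-j}P)$ is a summand of $H^{-j}(F^{ai}\La')$, so it is zero for $i>0$ and $j\ne0$. Thus all elements of $R$ of positive defect annihilate $P$, and $\ann P+\fa=\fm$.
\end{proof}

\section{Applications}
\label{sec:applications}

Let $A=\bigoplus_{i=0}^sA_i$ be a graded algebra, with $s\ge1$. The shift of a graded module is given by $X(w)_i=X_{i+w}$. We set $S=A/\fr$, placed in degree zero, and write $\Ext^m_A(S,S(-w))$ for extensions of graded modules.

\subsection*{Graded Frobenius algebras}
One says $A$ is \emph{graded Frobenius of degree $s$} if $A^\vee\cong A(s)$ as graded right modules. Its \emph{Beilinson algebra} is
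\[
\nabla A=\begin{pmatrix}
A_0&A_1&\cdots&A_{s-1}\\
0&A_0&\cdots&A_{s-2}\\
\vdots&&\ddots&\vdots\\
0&0&\cdots&A_0
\end{pmatrix}.
\]
Suppose $A_0$ has finite global dimension $g$. The usual estimate for triangular matrix algebras gives $\gldim\nabla A\le s(g+1)-1$. By results of Chen \cite{Ch} and Yamaura \cite{Ya}, the stable category of graded $A$-modules is triangle equivalent to $\sfD^b(\nabla A)$, with $\nabla A$ corresponding to the tilting object
\[
T=\bigoplus_{i=0}^{s-1}A(i)/A(i)_{>0}\,.
\]
By Auslander--Reiten duality, the Serre functor is $\Si^{-1}(-\otimes_AA^\vee)$. The functor $-\otimes_AA^\vee$ is the shift by $s$ composed with the twist by a graded automorphism of $A$. Therefore
\begin{equation}
\label{eq:serre}
\nu T\cong\Si^{-1}T(s)\qquad\text{and}\qquad\nu S\cong\Si^{-1}S(s)\,.
\end{equation}

\begin{theorem}
\label{thm:frobenius}
Let $A$ be a connected graded Frobenius algebra of degree $s$ with finitely generated cohomology, such that $A_0$ has finite global dimension. If $n\ge1$ and $n\ge\gldim\nabla A$, then
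\[
\cx A\le n+1\,,
\]
with equality if and only if $\nabla A$ is $n$-representation infinite.
\end{theorem}

\begin{proof}
Set $\La=\nabla A$ and identify $\sfD$ with the stable category of graded modules. Define $\Theta X=\Si^{2n+2}X(-2s)$. By \eqref{eq:serre} one has $\Theta\La\cong F^2\La$.

We first construct $R$. A Hochschild class of even cohomological degree $m$ and internal weight $w$ acts centrally, through morphisms $X\to\Si^mX(-w)$; see \cite{SS}. By hypothesis, $E=\Ext^*_A(S,S)$ is a finitely generated module over the subalgebra generated by finitely many such classes with $m>0$. Those with $w\le0$ act nilpotently on $E$. Indeed, $\Ext^m_A(S,S(-w))$ is zero for $w<0$, and also for $w=0$ and $m>\gldim A_0$. Discard these classes, and replace the others by powers so that their weights are divisible by $2s$. Let $R$ be the algebra they generate. A class of weight $w=2si$ has degree $i$ and defect $(2n+2)i-m$.

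For $w\ge1$ and $m\le0$ one has $\sHom(S,\Si^mS(-w))=0$. This is clear for $m=0$. For $m<0$ the space is dual to $\sHom(S,\Si^{-m-1}S(w+s))$, by \eqref{eq:serre}, and that one is zero. Hence
\[
\bigoplus_{u=1}^{2s}\mcH^{\ges0}(S,S(-u))
\]
is the part of $E$ of positive weight, and so is finitely generated over $R$. It follows that $\mcH^{\ges0}(S(u),S(v))$ is finitely generated for all $u,v$. The shifts of $S$ generate $\sfD$, so $\Pi$ is finitely generated, and
\[
\dim_R\Pi=\dim S=\dim_RE=\cx A\,.
\]
For the last equality see \cite[Proposition~2.6]{BIKO}. Corollary~\ref{cor:bound} now gives the inequality, and Theorem~\ref{thm:main} shows that equality holds exactly when some block of $\La$ is $n$-representation infinite.

It remains to see that in this case every block is. Write $\sfD=\sfD'\times\sfD''$, where $\sfD'$ comes from the $n$-representation infinite blocks. By Theorem~\ref{thm:main}, these are the blocks whose derived category has an object of dimension $n+1$. The functor $X\mapsto X(1)$ permutes the derived categories of the blocks and preserves dimensions, so it preserves $\sfD'$ and $\sfD''$. Each simple $A$-module thus lies, with all its shifts, in one of the two factors. There are no extensions between simple modules in different factors. As $A$ is connected, $\sfD'\neq0$ forces $\sfD''=0$.
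\end{proof}

\subsection*{Trivial extensions}
With $\La$ in degree zero and $\La^\vee$ in degree one, $T(\La)$ is graded Frobenius of degree one and its Beilinson algebra is $\La$. Corollary~\ref{icor:trivial} is therefore a special case of Theorem~\ref{thm:frobenius}. Since complexity is a derived invariant, it has the following consequence.

\begin{corollary}
Let $\La$ be a connected $n$-representation infinite algebra such that $T(\La)$ has finitely generated cohomology. Every algebra of global dimension at most $n$ that is derived equivalent to $\La$ is $n$-representation infinite.
\end{corollary}

\begin{proof}
Derived equivalent algebras have derived equivalent trivial extensions \cite{Ri}. Finite generation of cohomology is invariant under derived equivalences \cite{KPS}. So is the complexity, being the maximal rate of growth of $\Ext^*(X,Y)$ over bounded complexes $X$ and $Y$. Now apply Corollary~\ref{icor:trivial} to both algebras.
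\end{proof}

\subsection*{Koszul algebras}
When $A_0$ is semisimple, one has
\begin{equation}
\label{eq:weights}
\Ext^m_A(S,S(-w))=0\qquad\text{for $w<m$}\,.
\end{equation}
The algebra is \emph{Koszul} if these groups also vanish for $w>m$. The duality step in the next proof is close to an argument of Kaledin recorded in \cite[\S5.5]{BM}; one could also appeal to \cite{HS}.

\begin{theorem}
\label{thm:koszul}
Let $A$ be a connected graded Frobenius algebra of degree $s$ with finitely generated cohomology, such that $A_0$ is semisimple. Then $\cx A\le s$, with equality if and only if $A$ is Koszul. In that case
\[
\repdim A=s+1\qquad\text{and}\qquad\dim\stmod A=s-1\,.
\]
\end{theorem}

\begin{proof}
When $s=1$ one has $\fr^2=0$, so $A$ is Koszul and $\cx A=1$. Suppose $s\ge2$, and set $n=s-1$. Theorem~\ref{thm:frobenius} gives the inequality. We keep the notation of its proof. Now $\Theta X=\Si^{2s}X(-2s)$, and a class is pure precisely when its weight equals its cohomological degree.

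If $A$ is Koszul, then elements of non-zero defect annihilate all shifts of $S$. These generate $\sfD$, so $\supp\La\cap\mcV(\fa)=\emptyset$. Theorem~\ref{thm:main} gives $\cx A=s$.

Conversely, suppose $\cx A=s$. By Theorems~\ref{thm:frobenius} and \ref{thm:main} one has $\supp S\cap\mcV(\fa)=\emptyset$. Thus $\kos S\bsr=0$ for a sequence $\bsr$ of $s$ pure elements, of arbitrarily large degrees. By Lemma~\ref{lem:cells}(1), for any $N$ the module $S$ is built in $\sfD$ from objects
\[
\Si^{i-t}S(-i)\qquad\text{with $i\ge N$ and $0\le t\le s-1$}\,.
\]
Let $w>m\ge1$. By \eqref{eq:serre}, the dual of $\Ext^m_A(S,S(-w))$ is $\sHom(S,\Si^{-m-1}S(w+s))$. Substitute the objects above for the second copy of $S$, taking $N>s+m$. It then suffices to check that
\[
\Ext_A^{i-t-m-1}\big(S,S(-(i-w-s))\big)=0\,.
\]
This holds by \eqref{eq:weights}, since $w+s>m+t+1$. Hence $A$ is Koszul.

The last assertion follows from \eqref{eq:chain}, as $\loewy(A)\le s+1$.
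\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor:koszul}]
We may assume that $A$ is basic. Set $s=\loewy(A)-1$, which is the top degree of $A$. In view of Theorem~\ref{thm:koszul}, it suffices to show that every indecomposable projective $P_i$, generated in degree zero, has its socle in degree $s$. This is due to Mart\'inez-Villa \cite{MV}; we include the argument.

Let $J$ be the set of indices for which it holds. Suppose $i\in J$ and there is a non-zero map $P_l(-1)\to P_i$. Its image contains the socle of $P_i$. It is not injective, since $P_l$ is an injective module, so it annihilates the socle of $P_l$. Thus $P_l$ has an element of degree $s-1$ outside its socle, and $l\in J$.

As $A$ is generated in degree one, all composition factors of the $P_i$ with $i\in J$ are therefore indexed by $J$. Considering socles, one finds that these $P_i$ are also the injective envelopes of the simple modules indexed by $J$. Hence those simple modules have no extensions with the others, in either direction. Since $A$ is connected, $J$ contains every index.
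\end{proof}

We close with two examples that mark the limits of these results.

\begin{example}
Let $A$ be the tensor product of $k[y]/(y^3)$ with an exterior algebra on $c\ge0$ generators. Then $\cx A=c+1$ and $\loewy(A)=c+3$. Thus the bound $\loewy(A)\ge\cx A+2$, which Corollary~\ref{icor:koszul} and \eqref{eq:chain} give for algebras that are not Koszul, is attained for every positive complexity. For $c=0$ one has $\repdim A=2=\cx A+1$. So the Loewy length in that corollary cannot be replaced by the representation dimension.
\end{example}

\begin{example}
\label{ex:ungraded}
The ring $A=k[x,y]/(xy,\,x^2-y^3)$ is a complete intersection of complexity $2$ and Loewy length $4$. The quadratic parts of its relations are linearly independent, so $\Ext^*_A(k,k)$ is generated in degree one. Nevertheless, its associated graded ring $k[x,y]/(x^2,xy,y^4)$ is not Koszul. Thus, without a grading, generation in degree one is no substitute for condition (ii) in Theorem~\ref{thm:main}. An ungraded version of Corollary~\ref{icor:koszul} would need a different notion of purity.
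\end{example}

\end{document}
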